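\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide}
\usepackage[T1]{fontenc}

\title[Non-laminarity of a Green current]{An elementary proof of Dujardin's non-laminarity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\pd}{\mathbb{P}^2}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\begin{abstract}
Dujardin discovered polynomial skew products of $\cc^2$ whose Green current fails to be laminar, even in a weak sense, in a region where its self-intersection vanishes. We give a short proof of his theorem by one-variable function theory. The main point is that a point whose orbit is dense in the fibered Julia set over an invariant circle lies on no Fatou disk. This follows from two applications of Hurwitz's theorem.
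\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Two Julia sets are attached to a holomorphic endomorphism $f$ of $\pd$ of degree $d\geq 2$. The larger one, $J$, is the complement of the normality set of $(f^n)$, and is also the support of the Green current $T$. The smaller one, $J_2$, is the support of $T\wedge T$. A holomorphic disk on which $(f^n)$ is normal is called a \emph{Fatou disk}. Forn\ae ss and Sibony \cite{fs} asked whether the complement of $J_2$ is filled with such disks. A measure-theoretic form of the problem is whether $T$ is \emph{laminar} there, that is, an integral of currents of integration over disks without isolated intersections \cite{bls}.

Laminarity holds in several situations: in the basin of infinity of a regular polynomial map (Bedford and Jonsson \cite{bj}), for post-critically finite maps (De Th\'elin \cite{dt1, dt2}, see also Ji \cite{ji}), and in the basins of certain attracting sets (Daurat \cite{daurat}). Moreover, a non-expanded tangent direction always exists at almost every point of $J\setminus J_2$, with respect to the trace measure $\sigma_T$ of $T$ \cite{fatou}. Nevertheless, Dujardin \cite{D} showed that both questions have a negative answer. Our purpose is to give a simpler proof of his theorem.

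\subsection{Setting and main result}
Consider a polynomial skew product
$$f(z,w)=(p(z),q_z(w)),\qquad p(z)=\lambda z+\cdots+z^d,$$
where $q(z,w)=q_z(w)$ has degree $d$ and the coefficient of $w^d$ is $1$. Such a map extends holomorphically to $\pd$. We suppose that $\lambda=e^{2\pi i\theta}$ and that $p$ is linearizable at $0$; in particular $\theta$ is irrational. Write $f^n(z,w)=(p^n(z),q^n_z(w))$. In $\cc^2$ we have $T=dd^cG$, where $G=\lim d^{-n}\log^+\Vert f^n\Vert$. The slice of $T$ by $\set{z}\times\cc$ is denoted by $\mu_z$.

The hypotheses (A) of \cite{D} are the following.
\begin{itemize}
\item[(A1)] The Julia set of $q_0$ contains a compact connected set $E_0$, with more than one point, which is invariant and hyperbolic for $q_0$.
\item[(A2)] Some iterate $q_0^k$ sends a critical point $c\notin E_0$ of $q_0$ to a repelling periodic point $m\in E_0$.
\item[(A3)] For some local component $V$ of the critical set of $f$ at $(0,c)$, the germ $f^k(V)$ at $(0,m)$ is smooth and not periodic.
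\end{itemize}
The current $T$ is \emph{quasi-laminar} in an open set $\Omega$ if $\sigma_T$-almost every point of $\Omega$ lies on a germ of holomorphic disk along which $G$ is harmonic. Of course this is only of interest when $\Omega$ meets $J$.

\begin{thm}[Dujardin]\label{thm:main}
If $f$ satisfies (A), then $0$ has a neighborhood $N$ such that $T$ is quasi-laminar in no open subset of $N\times\cc$ meeting $J$.
\end{thm}

We obtain it from a statement which holds in each non-central fiber.

\begin{thm}\label{thm:fiber}
If $f$ satisfies (A), then for every sufficiently small $z\neq 0$, $\mu_z$-almost every point lies on no holomorphic disk along which $G$ is harmonic.
\end{thm}

As in \cite{D}, Theorem \ref{thm:main} settles the two questions above.

\begin{cor}
Let $\Omega\subset N\times\cc$ be open and meet $J$. Then $\Omega$ is disjoint from $J_2$, it is not filled with Fatou disks, and $T$ is not laminar in $\Omega$.
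\end{cor}

Indeed $J_2$ lies over the Julia set of $p$ \cite[\S 4]{jonsson}, so $T\wedge T=0$ in $\Omega$. Now $G$ is harmonic on Fatou disks \cite{fs}, and also on the leaves of any uniformly laminar current $S\leq T$, because $S\wedge dd^cG\leq T\wedge T=0$. So either property would make $T$ quasi-laminar.

\medskip

The geometric picture behind our proof is that of \cite{D}. The set $E_0$ continues to an invariant family of graphs, the post-critical set crosses one of these graphs over each small invariant circle, and Fatou disks are carried by the dynamics to the corresponding critical point, where a contradiction arises. In \cite{D} the contradiction is reached after organizing a positive measure set of Fatou disks into a lamination. This uses the theory of Fatou directions \cite{fatou}, Jonsson's ergodic results \cite{jonsson2}, an expansivity lemma, a measurable selection theorem and the $\lambda$-lemma.

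Here we iterate a \emph{single} disk, and never ask whether two general Fatou disks intersect. It is enough to know that the iterates of our disk miss one fixed curve, and Hurwitz's theorem does the rest (Proposition \ref{prop:key}). The preparatory steps are shorter too. The crossing over each circle comes from the argument principle, instead of S\l odkowski's theorem and a deformation of holomorphic motions, and Montel's theorem replaces the Zalcman--Brody argument.

Two further ingredients are borrowed, although we prove them in full. The argument for Lemma \ref{lem:graphs}(ii) is known in bifurcation theory. It appears for repelling cycles in Berteloot, Bianchi and Dupont \cite[Lemma 2.5]{bbd}, who credit it to Dujardin; see also Bianchi, Ji and Xie \cite[Prop.~3.1]{bjx}. Lemma \ref{lem:dense} is the usual potential-theoretic proof of Brolin's mixing theorem \cite{brolin}, carried out fiberwise (compare \cite{jonsson2} and \cite[Lemma 2.6]{D}).

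\medskip

Both theorems are proved in \S\ref{subs:proofs}, after a short construction of examples in \S\ref{subs:examples}. Two remarks are collected in \S\ref{sec:further}.

\section{Proof of the main results}

\subsection{Examples}\label{subs:examples}
The next proposition only serves to show that the theorems are not empty. It is obtained in \cite{D} from results on polynomial parameter spaces; we use a real one-parameter family instead.

\begin{prop}
For every $p$ as above, of degree $d\geq 3$, there is a $q$ for which (A) holds.
\end{prop}

\begin{proof}
For $a>0$ let $g(w)=w^{d-1}(a-w)$. Its critical points are $0$ and $c=(d-1)a/d$. Put $v=g(c)$. Since $v/a=c^{d-1}/d$, there are $a_0<a_1$ such that $v=c$ at $a_0$, $v=a$ at $a_1$, and $c<v<a$ in between. Let $a\in[a_0,a_1]$. On $[0,c]$ the function $g(w)/w$ increases from $0$ and then decreases to $v/c\geq 1$. So $g$ has a unique fixed point $m\in(0,c)$, which is repelling and continuous in $a$. The number $g^2(c)-m$ is positive at $a_0$ and negative at $a_1$, and we fix $a\in(a_0,a_1)$ where it vanishes.

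On the boundary of $D=D(0,c)$ we have $\abs{g}\geq v>c$. Hence $g:D\cap g^{-1}(D)\to D$ is polynomial-like of degree $d-1$, and its only critical point is the fixed point $0$. Its Julia set $E_0$ is therefore a hyperbolic Jordan curve \cite{dh}. It contains $m$ but not $c$, so $g$ satisfies (A1) and (A2), with $k=2$.

Take $q_z(w)=g(w)+z$ and $V=\set{w=c}$. Near $z=0$ the map $f$ sends graphs to graphs, and at $(0,w)$ it acts on slopes by $s\mapsto(g'(w)s+1)/\lambda$. Put $\alpha=g'(v)<0$ and $\beta=g'(m)>1$. The graph $f^2(V)$ has slope $(\alpha+\lambda)/\lambda^2$ at $(0,m)$, whereas a periodic graph has slope $1/(\lambda-\beta)$. Equality would give $(\alpha-\beta)\lambda=\alpha\beta$, which is impossible since $\lambda\notin\mathbb{R}$. This proves (A3). A linear change of the variable $w$ makes $q_z$ monic.
\end{proof}

\subsection{Proofs}\label{subs:proofs}
Replace $f$ by $f^\ell$, where $\ell\geq k$ is large. This does not change $G$. The germ $f^\ell(V)$ is still not periodic, because $f$ is locally invertible along the cycle of $(0,m)$. We may therefore assume that
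$$k=1\qquad\text{and}\qquad\abs{q_0'}\geq 3\ \text{ on }E_0.$$
From now on $z$ is the linearizing coordinate and we work in $N\times\cc$, where $N=\set{\abs{z}<\rho}$ is small. Thus $f(z,w)=(\lambda z,q_z(w))$, and the critical set is $\set{\partial_wq=0}$.

We need only the basic properties of the fibered Green function $G_z=G(z,\cdot)$ (see \cite{jonsson, sester}).
\begin{itemize}
\item[-] $G$ is continuous and non-negative, $G\circ f=d\cdot G$, and $G-\log^+\abs{w}$ is bounded. So the set $K=\set{G=0}\subset N\times\cc$ of points with bounded orbit lies in some $\set{\abs{w}\leq R}$.
\item[-] $\mu_z=dd^cG_z$ is a probability measure, weakly continuous in $z$, whose logarithmic potential is $G_z$. Its support is the boundary $J_z$ of $K\cap(\set{z}\times\cc)$ in $\set{z}\times\cc$.
\end{itemize}
Let $\jj=\bigcup_{z\in N}J_z$ and $\jj_r=\bigcup_{\abs{z}=r}J_z$. These sets are totally invariant.

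\medskip

\noindent\emph{Step 1: invariant graphs.}
Fix $m'\in E_0\setminus\set{m}$. Choose $0<\e<\abs{m-m'}/3$, and then $\rho$, so small that $\abs{q_z(e)-q_0(e)}\leq\e$ and $\abs{q_z'(w)-q_0'(e)}\leq 1$ whenever $z\in N$, $e\in E_0$ and $\abs{w-e}\leq 2\e$. Then
\begin{equation}\label{eq:linear}
\abs{q_z(w)-q_z(w')-q_0'(e)(w-w')}\leq\abs{w-w'}\qquad\text{for }w,w'\in\overline D(e,2\e).
\end{equation}

\begin{lem}\label{lem:graphs}
There are holomorphic functions $h_e:N\to\overline D(e,\e)$, $e\in E_0$, with $h_e(0)=e$ and $h_e(z)$ continuous in $(e,z)$, whose graphs $\Gamma_e$ have the following properties.
\begin{enumerate}
\item[(i)] $f(\Gamma_e)=\Gamma_{q_0(e)}$.
\item[(ii)] If $\phi:\dd\to K$ is holomorphic and $\phi(\dd)$ meets $\Gamma_e$, then $\phi(\dd)\subset\Gamma_e$.
\end{enumerate}
\end{lem}

\begin{proof}
The continuous families $h=(h_e)$ of holomorphic maps $N\to\overline D(e,\e)$ with $h_e(0)=e$ form a complete space for the uniform distance. Define
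$$(\Phi h)_e(z)=h_e(z)+\frac{h_{q_0(e)}(\lambda z)-q_z(h_e(z))}{q_0'(e)}.$$
By \eqref{eq:linear}, $\Phi$ is $\frac23$-Lipschitz, and it moves the constant family $h_e\equiv e$ by at most $\e/3$. So it is a contraction of our space, and its fixed point satisfies (i). In particular $\Gamma_e\subset K$.

For (ii), write $\phi=(\zeta,\omega)$ and let $\phi(t_0)\in\Gamma_e$. The holomorphic functions
$$\delta_n=q^n_\zeta(\omega)-h_{q_0^n(e)}(\lambda^n\zeta)$$
vanish at $t_0$ and are bounded by $2R$. By the Schwarz lemma, $t_0$ has a neighborhood on which $\abs{\delta_n}\leq\e$ for all $n$. There \eqref{eq:linear} gives $\abs{\delta_{n+1}}\geq2\abs{\delta_n}$ for all $n$, which forces $\delta_0=0$. Hence $\delta_0\equiv0$ on $\dd$.
\end{proof}

The set $E=\bigcup_e\Gamma_e$ is closed in $N\times\cc$ and forward invariant. It contains no critical point, since $\abs{\partial_wq}\geq2$ on it. By (ii), no vertical disk in $K$ meets $E$, so $E\subset\jj$.

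\medskip

\noindent\emph{Step 2: a critical point over each circle.}
Put
$$H_e(z,w)=q_z(w)-h_e(\lambda z),\qquad Z_e=\set{H_e=0}=f^{-1}(\Gamma_e)\subset\jj.$$
The curve $V$ is not vertical, so it has a Puiseux parameterization $\xi(t)=(t^\nu,c(t))$ with $c(0)=c$. We reduce $\rho$ one last time, so that $\xi$ is defined and $\abs{q(\xi(t))-m}\leq\e$ for $\abs{t}^\nu<\rho$.

\begin{lem}\label{lem:crossing}
For every $0<r<\rho$ there are $e\in E_0$ and a critical point $x_*\in Z_e\cap\jj_r$ which is a limit of critical points lying outside $Z_e$.
\end{lem}

\begin{proof}
Let $g_e=H_e\circ\xi$, so that $g_e(0)=m-e$. None of these functions is identically zero. This is clear if $e\neq m$, and $g_m\equiv0$ would mean that $f(V)$ is the germ of the periodic graph $\Gamma_m$, contrary to (A3).

Suppose that no $g_e$ vanishes on the circle $\abs{t}^\nu=r$. By the argument principle, the number of zeros of $g_e$ inside this circle is continuous in $e$, hence constant on the connected set $E_0$. But $g_m(0)=0$, while $\abs{g_{m'}}\geq\abs{m-m'}-2\e>0$ everywhere. So some $g_e$ has a zero $t_*$ on the circle. This zero is isolated, and we take $x_*=\xi(t_*)$.
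\end{proof}

\noindent\emph{Step 3: dense orbits carry no disk.}
Let $0<r<\rho$. Call $x\in\jj_r$ \emph{transitive} if every point of $\jj_r$ is a cluster value of the sequence $(f^n(x))$.

\begin{prop}\label{prop:key}
If $x$ is transitive, every holomorphic map $\phi:\dd\to K$ with $\phi(0)=x$ is constant.
\end{prop}

\begin{proof}
Write $x=(z_0,w_0)$ and suppose that $\phi=(\zeta,\omega)$ is not constant. Then neither is $\zeta$, for otherwise $\phi(\dd)\subset K$ would be a neighborhood of $x\in J_{z_0}$ in its fiber. Let $x_*=(z_*,w_*)$, $H=H_e$ and $Z=Z_e$ be given by Lemma \ref{lem:crossing} for $r=\abs{z_0}$. The maps $\phi_n=f^n\circ\phi$ are uniformly bounded, and
\begin{equation}\label{eq:avoid}
H\circ\phi_n\ \text{ has no zero in }\dd.
\end{equation}
Indeed, otherwise $\phi_{n+1}(\dd)$ meets $\Gamma_e$, hence lies in it by Lemma \ref{lem:graphs}(ii). The orbit of $x$ is then trapped in $E$ and cannot cluster at the critical point $x_*$.

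\smallskip

We first find a limit of $(\phi_n)$ which passes through $x_*$ as a graph. Since $\zeta'(0)$ may vanish, we arrange for it to reach $x_*$ at a parameter $\tau\neq0$. Choose $\eta>0$ such that $w_*$ is the only root of the polynomial $H(z_*,\cdot)$ in $D(w_*,2\eta)$. As $\zeta$ is open, there are arbitrarily small $\tau\neq0$ with $\abs{\zeta(\tau)}=r$ and $\zeta'(\tau)\neq0$. Put $u=z_*/\zeta(\tau)$, so that $\abs{u}=1$ and $uz_0\to z_*$ as $\tau\to0$. Fix such a $\tau$, so small that $2R\abs{\tau}<\eta$ and that $H(uz_0,\cdot)$ has a root $w'\in D(w_*,\eta)$.

The point $(uz_0,w')$ belongs to $Z$, hence to $\jj_r$. So along a subsequence $\phi_n(0)\to(uz_0,w')$, and $\phi_n$ converges locally uniformly to a map $\psi=(u\zeta,\chi)$. Since $H(\psi(0))=0$, Hurwitz's theorem and \eqref{eq:avoid} give $H\circ\psi\equiv0$. In particular $\chi(\tau)$ is a root of $H(z_*,\cdot)$. By the Schwarz lemma $\abs{\chi(\tau)-w'}\leq2R\abs{\tau}<\eta$, so this root is $w_*$. Thus $\psi(\tau)=x_*$, and near $\tau$ the map $\psi$ parameterizes a graph $w=\gamma(z)$ contained in $Z$.

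\smallskip

Now factor $H$ near $x_*$ as
$$H=(w-\gamma(z))^jH_1,\qquad\text{where }j\geq1\text{ and }H_1(z,\gamma(z))\not\equiv0.$$
On a small disk about $\tau$, along our subsequence, the functions $H_1\circ\phi_n$ have no zero by \eqref{eq:avoid}, and converge to $H_1\circ\psi\not\equiv0$. By Hurwitz's theorem again, $H_1(x_*)\neq0$. So the last factor in
$$\partial_wq=\partial_wH=(w-\gamma(z))^{j-1}\bigl(jH_1+(w-\gamma(z))\,\partial_wH_1\bigr)$$
does not vanish at $x_*$. Hence every critical point near $x_*$ lies on the graph of $\gamma$, and therefore in $Z$. This contradicts the choice of $x_*$.
\end{proof}

\noindent\emph{Step 4: almost every orbit is dense, and conclusion.}

\begin{lem}\label{lem:dense}
For every $z\in N\setminus\set{0}$, $\mu_z$-almost every point is transitive.
\end{lem}

\begin{proof}
Let $B$ be an open set meeting $\jj_{\abs{z}}$, let $n_0\geq0$, and let $A$ be the set of $x\in J_z$ such that $f^n(x)\notin B$ for all $n\geq n_0$. Since the topology has a countable basis, it suffices to show that $\mu_z(A)=0$. Put $z_n=\lambda^nz$ and $b_n=\mu_{z_n}(B)$. As $(z_n)$ is dense in its circle and the slice measures vary continuously, $\limsup b_n>0$.

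Let $P_n$ be the logarithmic potential of $\one_B\,\mu_{z_n}$, so that $G_{z_n}-P_n$ is that of $(1-\one_B)\mu_{z_n}$. The potential of a positive measure of mass $b\leq1$ on $\set{\abs{w}\leq R}$ is at most $b\log(\abs{w}+R)\leq bG_{z_n}+C$, where $C$ is independent of $b$ and $n$. Applying this to both measures gives $\abs{P_n-b_nG_{z_n}}\leq C$. Since $(q_z^n)^*\mu_{z_n}=d^n\mu_z$, it follows that
$$(\one_B\circ f^n-b_n)\,\mu_z=d^{-n}\,dd^c\bigl((P_n-b_nG_{z_n})\circ q_z^n\bigr)\longrightarrow0$$
in the sense of distributions on the fiber. The densities on the left are bounded by $1$ and test functions are dense in $L^1(\mu_z)$, so their integrals over $A$ tend to $0$ as well. For $n\geq n_0$ these integrals equal $-b_n\mu_z(A)$. Hence $\mu_z(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
If $G$ is harmonic on a disk through $x\in\jj$, then $G\geq0=G(x)$ forces the disk to lie in $K$. By Proposition \ref{prop:key}, $x$ is not transitive, and Lemma \ref{lem:dense} concludes.
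\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Omega\subset N\times\cc$ be an open set meeting $J$. Then $\Omega$ meets $\jj$. Otherwise its iterates would avoid $E$, so the holomorphic functions
$$\frac{q_z^n(w)-h_m(\lambda^nz)}{h_{m'}(\lambda^nz)-h_m(\lambda^nz)}$$
would omit $0$ and $1$ on $\Omega$, and form a normal family by Montel's theorem. As $h_m$ and $h_{m'}$ are bounded and $\abs{h_{m'}-h_m}\geq\e$, the family $(f^n)$ would be normal on $\Omega$ too.

Therefore $\mu_z(\Omega)>0$ for all $z$ in a non-empty open set. Suppose that $T$ is quasi-laminar in $\Omega$, with a $\sigma_T$-null Borel set $Y$ of exceptional points. The measure $T\wedge i\,dz\wedge d\bar z$ is absolutely continuous with respect to $\sigma_T$, and by Fubini's theorem it is the integral of the $\mu_z$ against $i\,dz\wedge d\bar z$. So $\mu_z(Y)=0$ for almost every $z$, and $\mu_z(\Omega\setminus Y)>0$ for some $z\in N\setminus\set{0}$. This contradicts Theorem \ref{thm:fiber}.
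\end{proof}

\section{Further results and comments}\label{sec:further}

\subsection{The hypotheses}
The smoothness of $f^k(V)$ was never used. The periodicity of $m$ and the rest of (A3) entered only in Lemma \ref{lem:crossing}, to ensure that $g_m\not\equiv0$. So both theorems hold under (A1) as soon as some iterate of a local component of the critical set passes through a point $(0,m)$, $m\in E_0$, without being contained in $\Gamma_m$.

\subsection{The points lying on no Fatou disk}
The transitive points form a $G_\delta$ subset of $\jj_r$, which is dense by Lemma \ref{lem:dense}. Thus, over each invariant circle in $N$, the points of $\jj_r$ lying on no Fatou disk are generic in the sense of Baire as well as in measure. Proposition \ref{prop:key} excludes singular disks too. On the other hand, our argument only sees the measure $T\wedge i\,dz\wedge d\bar z$. Like that of \cite{D}, it gives a set of positive trace measure without Fatou disks in each open set meeting $J$, and we do not claim that this set has full trace measure.

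\end{document}
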